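\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ol}{\overline}
\newcommand{\Qab}{\Q^{\mathrm{ab}}}
\newcommand{\Gab}{G_{\Qab}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[Theorem]{Question}
\newtheorem{remark}[Theorem]{Remark}

\title{Elliptic curves with non-abelian entanglement at levels prime to $6$}
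\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brau and Jones asked for a classification of the elliptic curves $E$ and coprime integers $m_1,m_2$ for which the $m_1$-th and $m_2$-th division fields of $E$ meet in a non-abelian extension of the base field. We answer this question over $\Q$ for all $m_1,m_2$ prime to $6$. There are no examples unless $j(E)=0$, and for $j(E)=0$ we give an explicit criterion. The main step is to rule out non-CM rational points on an infinite family of modular curves of Cartan type, all of which have rational CM points. The result is unconditional and does not use Serre's uniformity conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$, and for a field $F\subseteq\ol\Q$ write $G_F:=\gal(\ol\Q/F)$. For $n\ge1$ and a prime $\ell$, the action of $G_\Q$ on torsion points gives representations
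\[
\rho_{E,n}\colon G_\Q\longrightarrow\GL_2(\Z/n\Z),\qquad
\rho_{E,\ell^\infty}\colon G_\Q\longrightarrow\GL_2(\Z_\ell),
\]
whose images we denote by $G(n)$ and $G(\ell^\infty)$. If $E$ has no complex multiplication, then the image of $G_\Q$ in $\prod_\ell G(\ell^\infty)$ is open, by Serre's theorem \cite{serre}. Its failure to be the whole product is recorded by the \emph{entanglement fields}
\[
\Q(E[m_1])\cap\Q(E[m_2]),\qquad \gcd(m_1,m_2)=1 .
\]
This paper concerns the case $K=\Q$ of a question of Brau and Jones \cite[Question 1.1]{braujones}.

\begin{question}\label{question}
For which triples $(E,m_1,m_2)$ is the entanglement field a non-abelian extension of $\Q$?
\end{question}

The question arises when one evaluates densities such as that of the primes at which $E$ has cyclic reduction. If all entanglement fields are abelian, then the adelic image is cut out of $\prod_\ell G(\ell^\infty)$ by characters, and the density is an Euler product times a character sum \cite{lms,brau}. Non-abelian entanglements are the obstruction to this description.

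Brau and Jones found an infinite family of examples with $(m_1,m_2)=(2,3)$; see also \cite{morrow}. Jones and McMurdy \cite{jonesmcmurdy} then determined the maximal modular curves of genus zero that parametrize non-abelian entanglements. These have levels $6$, $10$, $15$ and $18$, and all but the third are defined over $\Q$. Other entanglements parametrized by curves of small genus are studied in \cite{danielsmorrow,dlrm}, and entanglements of CM curves in \cite{campagnapengo}. Furio \cite{furio} bounds the degrees of entanglement fields by studying ramification.

These results leave open the possibility, pointed out in \cite{jonesmcmurdy}, of sporadic examples on curves of large genus. For instance, let $p$ and $q$ be distinct odd primes congruent to $2$ modulo $3$. The normalizers of non-split Cartan subgroups modulo $p$ and modulo $q$ both have the quotient $S_3$, and their fibered product defines a modular curve of level $pq$. This curve has a rational point with $j=0$, so its other rational points cannot be excluded by a local obstruction. Our first theorem excludes them, together with every other non-abelian entanglement among the primes $\ell\ge5$. We write $G'$ for the closed commutator subgroup of a profinite group $G$.

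\begin{Theorem}\label{noncm}
Let $E$ be an elliptic curve over $\Q$ without complex multiplication. Then the homomorphism
\[
\prod_{\ell\ge5}\rho_{E,\ell^\infty}\colon\ \Gab\longrightarrow\prod_{\ell\ge5}G(\ell^\infty)'
\]
is surjective. In particular, $\Q(E[m_1])\cap\Q(E[m_2])$ is abelian over $\Q$ whenever $m_1$ and $m_2$ are coprime and prime to $6$.
\end{Theorem}

\begin{remark}
Equivalently, for every non-CM curve over $\Q$, the image of $G_\Q$ in $\prod_{\ell\ge5}G(\ell^\infty)$ is an intersection of kernels of characters. Thus any failure of the character sum description involves the prime $2$ or the prime $3$.
\end{remark}

Our second theorem includes the CM curves, and answers Question \ref{question} at all levels prime to $6$. For $d\in\Q^\times$ and $m$ prime to $6$, put
\[
W_d(m):=\left\langle\, \ell\,(4d)^{(\ell^2-1)/3}\ :\ \ell\text{ prime},\ \ell\mid m\,\right\rangle\ \subseteq\ \Q^\times/(\Q^\times)^3 .
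\]

\begin{Theorem}\label{classification}
Let $E$ be any elliptic curve over $\Q$, and let $m_1,m_2$ be coprime positive integers prime to $6$. Then
\[
\Q(E[m_1])\cap\Q(E[m_2])\text{ is non-abelian over }\Q
\quad\Longleftrightarrow\quad
\begin{matrix}
E\text{ has a model }y^2=x^3+d\\
\text{and }W_d(m_1)\cap W_d(m_2)\neq\{1\}.
\end{matrix}
\]
\end{Theorem}

For example, for the curve $y^2=x^3+550$, both $\Q(E[5])$ and $\Q(E[11])$ contain $\Q(\zeta_3,\sqrt[3]{55})$.

\begin{remark}
The families of levels $6$, $10$ and $18$ show that Theorem \ref{noncm} fails without a restriction on the level. We do not settle Question \ref{question} for levels divisible by $2$ or $3$, nor its analogue over other number fields.

Serre's uniformity conjecture would exclude non-split Cartan images at large primes. As reported in \cite[\S1.4]{turcas}, Alp\"oge has announced a proof of it, with surjectivity for $p>2^{2^{161}}$ over $\Q$. We make no use of this announcement, and a bound of that kind does not imply Theorem \ref{noncm}, which has no exceptional primes.
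\end{remark}

The proof of Theorem \ref{noncm} has three parts. Ramification and quadratic reciprocity reduce it to excluding a relation among cubic characters attached to Cartan subgroups, at a level $N$ for which $N^4$ divides the numerator of $j(E)$. We then show that $E$ cannot reduce to certain non-real cusps. For this we construct a cycle in the analytic rank zero part of the homology of a modular curve, on which an Eisenstein differential has a period with a non-trivial denominator. The period can be computed exactly, so no estimates for $L$-values are needed. Finally, Kronecker's limit formula gives a form of Runge's method that bounds the height of $j(E)$ by about $3.5\log N$, against the lower bound $4\log N$.

The combination of a rank zero quotient with Runge's method is due to Bilu and Parent \cite{biluparent}, building on \cite{mazur,momose,merel}. The closest earlier work is that of Le Fourn and Lemos \cite{lefournlemos} and of Furio and Lombardo \cite{furiolombardo}, who treat the index $3$ subgroup of the normalizer of a non-split Cartan subgroup at a single prime. The use of a modular unit attached to a cubic character comes from these papers, and the use of canonical subgroups to make $j(E)$ highly divisible comes from \cite{furiolombardo}. There the height bound is a power of the level, and the proof ends with an isogeny theorem and a computer search. A logarithmic bound lets us treat all levels at once.

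\section{Proofs}

We begin with notation and two local lemmas, and then prove Theorems \ref{noncm} and \ref{classification}.

Since $\Gab=G_\Q'$, we have $\rho_{E,\ell^\infty}(\Gab)=G(\ell^\infty)'$. By a \emph{relation} we mean a family $(\psi_\ell)_{\ell\ge5}$ of continuous characters $\psi_\ell\colon G(\ell^\infty)'\to\Q/\Z$, not all zero but almost all zero, such that
\[
\sum_\ell\psi_\ell\circ\rho_{E,\ell^\infty}=0\quad\text{on }\Gab .
\]
Its \emph{support} $\{\ell:\psi_\ell\ne0\}$ has at least two elements. We write $\lambda_\ell$ for the character $G_\Q\to\F_2$ of $\Q(\sqrt{\ell^*})$, where $\ell^*=\pm\ell\equiv1\pmod 4$. We fix a complex conjugation $c\in G_\Q$ and put $\omega=e^{2\pi i/3}$.

Let $\cC\subseteq\GL_2(\F_\ell)$ be a Cartan subgroup with normalizer $\cN$. Then $\cC/\F_\ell^\times$ is cyclic of order $n_\ell=\ell-1$ or $\ell+1$, according as $\cC$ is split or not, and $\cN/\F_\ell^\times$ is dihedral of order $2n_\ell$. Elements of $\cN\setminus\cC$ have trace zero and order dividing $2(\ell-1)$, and they all induce the same involution $x\mapsto\bar x$ of $\cC$. The map $x\mapsto x/\bar x$ identifies $\cC/\F_\ell^\times$ with $\cC^1:=\cC\cap\SL_2(\F_\ell)$. An element $x$ is a square in $\cC/\F_\ell^\times$ exactly when $\det x$ is a square.

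We use the known classification of the groups $G(\ell)$, which combines \cite{serre81,mazur,bpr,bdmtv,zywina,furiolombardo}.

\begin{Theorem}\label{images}
Let $E/\Q$ be without complex multiplication and let $\ell\ge5$. One of the following holds.
\begin{enumerate}
\item[(i)] $G(\ell^\infty)=\GL_2(\Z_\ell)$.
\item[(ii)] $G(\ell)$ lies in a Borel subgroup.
\item[(iii)] $\ell\in\{5,13\}$ and $G(\ell)$ has projective image $S_4$.
\item[(iv)] $G(\ell)$ is the normalizer of a non-split Cartan subgroup, or $\ell=5$ and $G(\ell)$ has index $3$ in such a normalizer.
\item[(v)] $\ell\in\{5,7\}$ and $G(\ell)$ is the normalizer of a split Cartan subgroup, or $\ell=7$ and $G(\ell)$ is a subgroup of such a normalizer with projective image $S_3$.
\end{enumerate}
\end{Theorem}

In case (i), $G(\ell^\infty)'=\SL_2(\Z_\ell)$ is perfect. In case (ii), $G(\ell^\infty)'$ is a pro-$\ell$ group. In case (iii), $G(\ell)'\simeq\SL_2(\F_3)$ has abelianization $\Z/3\Z$, on which $G_\Q$ acts through the quadratic field $K_\ell:=\Q(\sqrt\ell)$.

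We call $\ell$ \emph{non-split} in case (iv) and \emph{split} in case (v), and then let $K_\ell$ be the quadratic field cut out by $\cN/\cC$. In these cases $G(\ell)'=\cC^1$, except that for the proper subgroups in (iv) and (v) it has order $2$ and $3$ respectively. If $\ell$ is non-split then $K_\ell$ is imaginary, because $c$ has eigenvalues $1$ and $-1$.

For $p\ge5$, let $I_p\subseteq G_\Q$ be an inertia group. If $E$ has potentially good reduction at $p$, then $I_p$ acts on $T_q(E)$ and on $E[q]$, for each odd prime $q\ne p$, through a cyclic group whose order $e_p\in\{1,2,3,4,6\}$ does not depend on $q$. If $e_p=4$ then $j(E)\equiv1728\pmod p$. If $3\mid e_p$ and $j(E)\neq0$, then $v_p(j(E))$ is positive and prime to $3$. If the reduction is potentially multiplicative, we set $e_p=2$. In all cases, if $q\ne p$ is split or non-split, then $|G(q)|$ is prime to $q$, and so $|\rho_{E,q}(I_p)|$ divides $e_p$.

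\begin{lemma}\label{inertia}
Let $E/\Q$ be without complex multiplication, and let $p\ge5$ be split or non-split.
\begin{enumerate}
\item[(a)] Suppose that $p$ is non-split, and that $p\neq7$ or $3\nmid e_p$. Then $E$ is potentially supersingular at $p$, and $\rho_{E,p}(I_p)$ is cyclic of order $p^2-1$ or $(p^2-1)/3$. The latter requires $3\mid e_p$.
\item[(b)] Suppose that $p=7$ is split. Then $E$ is not potentially supersingular at $7$, and $e_7\ne4$. If $3\nmid e_7$, then the projective image of $I_7$ is all of $\cC/\F_7^\times$.
\item[(c)] If $3\mid e_p$, then $v_p(j(E))\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $|G(p)|$ is prime to $p$, the representation $\rho_{E,p}$ is tame at $p$, and $\rho_{E,p}(I_p)$ is cyclic. Put $e=e_p$. Let $L$ be the extension of degree $e$ of the completion of $\Q_p^{\mathrm{nr}}$, with valuation $v$ normalized by $v(p)=1$.

Suppose that $E/L$ has supersingular reduction, and let $h\in(0,1]\cap\frac1e\Z$ be the truncated valuation of its Hasse invariant. If $h<p/(p+1)$, then the Newton polygon of the formal group gives $p$-torsion points of valuation $h/(p^2-p)$. The numerator of $h$ is then less than $p$, which contradicts tameness. Hence $h\ge p/(p+1)$, and all non-zero $p$-torsion points have valuation $1/(p^2-1)$. The inertia group of $L$ therefore acts through a cyclic group of order $(p^2-1)/e$; see \cite[\S1]{serre}. This is the subgroup of $e$-th powers in $\rho_{E,p}(I_p)$. As $24\mid p^2-1$, the order of $\rho_{E,p}(I_p)$ is as stated in (a).

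If $E$ is not potentially supersingular, then $I_p$ acts on $E[p]$ through the two $\F_p$-valued characters $\chi_{\rm cyc}\eta$ and $\eta^{-1}$, where $\eta^e=1$. Its projective image is then the image of $\chi_{\rm cyc}\eta^2$. If $p$ is non-split, this character has order at most $2$. Then $\chi_{\rm cyc}^2=\eta^{-4}$ has order $1$ or $3$, which forces $p=7$ and $3\mid e$. This proves (a).

The normalizer of a split Cartan subgroup modulo $7$ has no element of order $16$. So in (b) the curve is not potentially supersingular, and hence $e\neq4$. If $3\nmid e$, then $\eta^2=1$, and the projective image of $I_7$ is cyclic of order $6$. This proves (b).

For (c), write $E/L$ as $y^2=x^3+Ax+1$, so that $v(j(E))=3v(A)$. We must exclude $v(A)\in\{1/3,2/3\}$. If $p\equiv2\pmod3$, then the Hasse invariant has a simple zero at $A=0$, so such a value would give $h=v(A)<p/(p+1)$. If $p\equiv1\pmod3$, then $A$ is a coordinate on the deformation space of the ordinary reduction, and $A=0$ is the canonical lift. The Serre--Tate parameter $\mathfrak q$ then satisfies $v(\mathfrak q-1)=v(A)$. The field $L(E[p])$ contains $\mathfrak q^{1/p}$, and $v(\mathfrak q^{1/p}-1)=v(A)/p$, which again contradicts tameness.
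\end{proof}

\begin{lemma}\label{ramified}
Let $\ell$ be split or non-split, and let $q\ge5$ be a prime different from $\ell$ that ramifies in $K_\ell$. Then $e_q=4$. If moreover $q\equiv1\pmod4$ or $4\mid n_\ell$, then $q$ is a square modulo $\ell$.
\end{lemma}

\begin{proof}
A generator $\iota$ of $\rho_{E,\ell}(I_q)$ lies outside $\cC$ and has determinant $1$. It therefore has order $4$, and $e_q=4$. The image $\phi$ of a Frobenius element at $q$ satisfies $\phi\iota\phi^{-1}=\iota^q=\pm\iota$ and $\det\phi=q$. The centralizer of $\iota$ in $\cN/\F_\ell^\times$ is $\{1,\iota,z,z\iota\}$, where $z\in\cC$ has trace zero and anticommutes with $\iota$. If $q\equiv1\pmod4$, then $\phi$ is a scalar multiple of $1$ or $\iota$, so $\det\phi$ is a square. If $4\mid n_\ell$, then $\det z$ is a square, and so is $\det\phi$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{noncm}.}
The second assertion follows from the first. Indeed, surjectivity says that $\Qab(E[m_1])$ and $\Qab(E[m_2])$ are linearly disjoint over $\Qab$.

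Suppose that the first assertion fails. Choose a minimal finite set $I$ of primes $\ell\geq5$ such that $\Gab$ does not surject onto $\prod_{\ell\in I}G(\ell^\infty)'$, and fix $\ell_0\in I$. By minimality and Goursat's lemma, the image is a fibered product of $G(\ell_0^\infty)'$ and $\prod_{\ell\in I\setminus\{\ell_0\}}G(\ell^\infty)'$ over a non-trivial group. Take a finite simple quotient of that group. By Theorem \ref{images}, the only possible non-abelian simple quotient of $G(\ell^\infty)'$ is $\PSL_2(\F_\ell)$, and these groups are pairwise non-isomorphic. The quotient is therefore cyclic of prime order $r$, and we obtain a relation $(\psi_\ell)$ of order $r$.

By minimality, every relation supported in $I$ has support exactly $I$. For $\ell\in I\setminus\{r\}$, the character $\psi_\ell$ factors through $G(\ell)'$, and $\ell$ is of type (iii), (iv) or (v).

\smallskip
\emph{The case $r\ge5$.} Choose $p\in I\setminus\{r\}$. Then $p$ is non-split and $r\mid p+1$, so $p>7$. By Lemma \ref{inertia}(a), $\rho_{E,p}(I_p)$ is a subgroup of index at most $3$ in $\cC$. Hence there is $\sigma\in I_p$ with $\rho_{E,p}(\sigma)\in\cC^1$ and $\psi_p(\sigma)\ne0$. Multiplying $\sigma$ by a wild inertia element, we may assume that it is killed by the $p$-adic cyclotomic character, so that $\sigma\in\Gab$. But $\sigma^{e_p}$ acts trivially on $T_q(E)$ for $q\ne p$, and $r\nmid e_p$. So $\psi_q(\sigma)=0$ for all $q\neq p$, which contradicts the relation.

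\smallskip
\emph{The case $r=2$.} Every $\ell\in I$ is split or non-split, and $\psi_\ell$ is the restriction of the quadratic character of $\cC^1$. Let $\varepsilon_\ell\colon G_\Q\to\F_2$ be the character of $K_\ell$. Computing commutators in $\cN$, we find that
\[
\psi_\ell([\sigma,\tau])=\varepsilon_\ell(\sigma)\lambda_\ell(\tau)+\varepsilon_\ell(\tau)\lambda_\ell(\sigma)\qquad(\sigma,\tau\in G_\Q),
\]
where $\psi_\ell$ takes values in $\F_2$. The sum of these expressions over $\ell\in I$ vanishes. For $q\in I$, choose $\tau_q$ with $\lambda_\ell(\tau_q)=\delta_{\ell q}$ for all $\ell\in I$. Taking $\tau=\tau_q$ gives
\[
\varepsilon_q=\sum_{\ell\in I}a_{q\ell}\lambda_\ell,\qquad a_{q\ell}:=\varepsilon_\ell(\tau_q),
\]
and evaluating at $\tau_\ell$ shows that $a_{q\ell}=a_{\ell q}$. Call distinct primes $\ell,q\in I$ \emph{adjacent} if $a_{q\ell}=1$. In that case each of them ramifies in the field attached to the other. Every $q\in I$ is adjacent to some prime, since $\psi_q\ne0$ forces $\varepsilon_q\notin\{0,\lambda_q\}$. By Lemma \ref{ramified}, $e_q=4$ for all $q\in I$.

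If $q\equiv3\pmod 4$, then Lemma \ref{inertia} shows that $q$ is non-split and $\rho_{E,q}(I_q)=\cC$, so $q$ is unramified in $K_q$. If $q\equiv1\pmod4$, then $E$ is potentially ordinary at $q$, so $q=5$ and $q$ is split. In both cases $4\mid n_q$. By Lemma \ref{ramified}, adjacent primes are squares modulo each other. Quadratic reciprocity now shows that one of any two adjacent primes is $5$. Hence a prime $q\in I\setminus\{5\}$ is non-split and has $K_q=\Q(\sqrt5)$. This is impossible, because $K_q$ is imaginary.

\smallskip
\emph{The case $r=3$.} Each $\ell\in I$ is of type (iii), or is non-split with $\ell\equiv2\pmod3$ and $G(\ell)=\cN$, or is the split prime $7$. An element $\sigma\in G_\Q$ acts on $\psi_\ell$ by the sign with which it acts on $K_\ell$. If these signs were not the same for all $\ell\in I$, then adding the relation to its conjugate by $\sigma$ would give a relation with smaller support. So the fields $K_\ell$ are all equal to one field $K$.

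If some $q\in I$ is of type (iii), then $K=\Q(\sqrt q)$ is real, and so $I=\{q,7\}$. This contradicts Lemma \ref{ramified}, since neither $5$ nor $13$ is a square modulo $7$. Thus $I$ contains a non-split prime and $K$ is imaginary.

For $\ell\in I$ and $\sigma\in G_K$, put $\theta_\ell(\sigma):=\exp\left(2\pi i\,\psi_\ell([\sigma,c])\right)$. Then $\theta_\ell$ is the composite of $\rho_{E,\ell}$ with a cubic character of $\cC/\F_\ell^\times$, and $\prod_{\ell\in I}\theta_\ell=1$. The theorem therefore follows from the next proposition. \hfill$\Box$

\begin{proposition}\label{cubic}
Let $E/\Q$ be without complex multiplication and let $K$ be an imaginary quadratic field. Let $I$ be a finite set of at least two primes $\ell\geq5$ with $K_\ell=K$, each of which is either non-split and congruent to $2$ modulo $3$, or split and equal to $7$. For $\ell\in I$, let $\theta_\ell\colon G_K\to\mu_3$ be the composite of $\rho_{E,\ell}$ with a cubic character of $\cC/\F_\ell^\times$. Then $\prod_{\ell\in I}\theta_\ell\ne1$.
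\end{proposition}

We suppose that $\prod_{\ell\in I}\theta_\ell=1$, and derive a contradiction through three lemmas. Put $j=j(E)$ and $N=\prod_{\ell\in I}\ell$, so that $N\ge35$.

Let $p\in I$. If $3\nmid e_p$, then $\theta_q$ is unramified above $p$ for all $q\ne p$, whereas $\theta_p$ is ramified above $p$ by Lemma \ref{inertia}(a),(b). So $3\mid e_p$, and Lemma \ref{inertia}(c) gives
\begin{equation}\label{numerator}
v_p(j)\ge4\qquad\text{for all }p\mid N .
\end{equation}
Call a prime $\ell$ \emph{multiplicative} if $v_\ell(j)<0$. Such a prime does not divide $N$. On $E[p]$, for a non-split $p\in I$, a Frobenius element at $\ell$ has eigenvalues $\pm(1,\ell)$, and it is scalar or has trace zero. Hence $\ell\equiv\pm1\pmod p$, and so $\ell\ge11$. Also, $|G(q)|$ is prime to $q$ for all $q\in I$, so the Tate curve gives $N\mid v_\ell(j)$. Thus
\begin{equation}\label{denominator}
\log|j|_\ell\ge N\log 11\qquad\text{for every multiplicative prime }\ell .
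\end{equation}

For $p\in I$ we define a function $\chi_p$ on the lines of $E[p]$. If $p$ is non-split, choose an isomorphism $\alpha_0\colon E[p]\to\F_{p^2}$ that identifies $\cC$ with $\F_{p^2}^\times$, and put $\chi_p=\kappa\circ\alpha_0$, where $\kappa$ is a cubic character of $\F_{p^2}^\times$. If $p=7$, let $\chi_7$ vanish on the two eigenlines of $\cC$, and be a cubic character of the slope, in an eigenbasis, on the other six lines. Choose the cubic characters so that $\chi_p(\sigma C)=\theta_p(\sigma)\chi_p(C)$ for $\sigma\in G_K$. In all cases $\sum_C\chi_p(C)=0$.

For $M\mid N$ and a cyclic subgroup $C\subseteq E[M]$ of order $M$, put $\chi_M(C)=\prod_{p\mid M}\chi_p(C[p])$, and write $\chi=\chi_N$. Then $\chi$ is $G_K$-invariant, and $\chi\circ c=\zeta\bar\chi$ for some $\zeta\in\mu_3$. After rescaling $\alpha_0$ at one non-split prime, we may assume that $\zeta=1$. The function
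\[
f:=\chi+\bar\chi
\]
is then $G_\Q$-invariant, with values in $\{2,0,-1\}$. For a multiplicative prime $\ell$, let $C_\ell\subseteq E[N]$ be the subgroup $\mu_N$ of the Tate curve at a place above $\ell$. The value $f(C_\ell)$ does not depend on the place.

\begin{lemma}\label{cusps}
There is no multiplicative prime $\ell$ with $f(C_\ell)=-1$.
\end{lemma}

\begin{proof}
Let $p$ be the largest non-split prime in $I$, and put $M=N/p$. Then $M$ has a prime factor $q_0\not\equiv\pm1\pmod p$: either $q_0<p$, or $p=5$ and $q_0=7$.

\smallskip
\emph{Step 1: a rational divisor on an auxiliary curve.} Let $H_p$ be the group of $\F_p$-linear automorphisms of $\F_{p^2}$ generated by conjugation and by multiplication by non-zero cubes. Let $H\subseteq\GL_2(\Z/N\Z)$ be the product of $H_p$ with a Borel subgroup modulo $M$. It contains the scalars and has surjective determinant. The modular curve $X=X_H$ is defined over $\Q$ and has good reduction outside $N$ \cite{delignerapoport}. It parametrizes triples $(E',\alpha,C)$, where $\alpha\colon E'[p]\to\F_{p^2}$ is an isomorphism up to $H_p$ and $C\subseteq E'$ is cyclic of order $M$.

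For each cyclic $C\subseteq E[M]$ of order $M$ with $\chi_M(C)\ne0$, choose $\xi\in\F_{p^2}^\times$ with $\kappa(\xi)=\chi_M(C)$, and put $\alpha_C=\xi\alpha_0$. Then $\kappa(\alpha_C(v))=\chi(\langle v\rangle+C)$. Since $G_\Q$ takes $\chi$ to $\chi$ or $\bar\chi$, the divisor
\[
Z:=\sum_{C}\,(E,\alpha_C,C)
\]
on $X$ is defined over $\Q$.

A cusp of $X$ is represented by an oriented lattice with level structure $(\alpha,C)$, together with a primitive vector $\pm u$. Complete $u$ to an oriented basis $(u,u')$, and fix an alternating form $\det$ on $\F_{p^2}$. Put
\[
k=\kappa(\alpha u)\in\mu_3,\qquad a=\frac{\Nm(\alpha u)}{\det(\alpha u,\alpha u')}\in\F_p^\times,\qquad d=\prod_{q\mid M,\ u\bmod q\,\in\, C[q]}q .
\]
Cubes in $\F_{p^2}^\times$ preserve $(k,a)$ and act transitively on its fibers, while conjugation takes $(k,a)$ to $(\bar k,-a)$. So the cusps are the symbols $[k,a,d]=[\bar k,-a,d]$. The cusp $[k,a,d]$ has width $W=pM/d$ and is defined over $\Q(\zeta_N)$. Complex conjugation reverses the orientation, so it takes $[k,a,d]$ to $[k,-a,d]=[\bar k,a,d]$.

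\smallskip
\emph{Step 2: reduction at $\ell$.} Let $J$ be the Jacobian of $X$. The space $H^0(X,\Omega^1)$ is a sum of spaces $\pi^H$, where $\pi$ is the automorphic representation of a weight $2$ newform with trivial character. Let $J_1\subseteq J$ be the abelian subvariety corresponding to those $\pi$ with $L(\frac12,\pi)=0$. This condition is stable under $\mathrm{Aut}(\C)$ \cite{shimura}. By the Eichler--Shimura relation and Faltings' isogeny theorem, $A:=J/J_1$ is $\Q$-isogenous to a product of abelian varieties attached to newforms with non-zero central value. Hence $A(\Q)$ is finite, by the theorem of Kolyvagin and Logachev \cite{kolyvagin}.

Suppose that $f(C_\ell)=-1$, so that $\chi(C_\ell)\in\{\omega,\bar\omega\}$. By the theory of the Tate curve, modulo a prime of $\Q(\zeta_N)$ above $\ell$ the divisor $Z$ is congruent to a cuspidal divisor
\[
Z_\infty=\sum_C\left[\chi(\mu_p+C),\,a,\,d(C)\right].
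\]
Here $a\in\F_p^\times$ does not depend on $C$, and $d(C)$ is the product of the primes $q\mid M$ with $C[q]=\mu_q$. For each $d\mid M$, the relation $\sum\chi_q=0$ gives
\[
\sum_{d(C)=d}\chi(\mu_p+C)=\mu(M/d)\,\chi(C_\ell),
\]
where $\mu(\cdot)$ is the M\"obius function. Taking imaginary parts, we obtain $Z_\infty-\ol{Z_\infty}=\pm D$, where
\[
D:=\sum_{d\mid M}\mu(M/d)\left([\omega,a,d]-[\bar\omega,a,d]\right).
\]

Let $Z_0$ be the multiple of the real cusp $[1,a,M]$ that has the same degree as $Z$. The classes of $Z-Z_0$ and $Z_\infty-Z_0$ in $A(\Q(\zeta_N))$ are torsion, by the Manin--Drinfeld theorem \cite{drinfeld} and the finiteness of $A(\Q)$. They are congruent modulo a prime above $\ell$, which is odd, unramified, and of good reduction for $A$. Hence they are equal \cite[Appendix]{katz}. The first class is fixed by complex conjugation, and so is the second. Therefore
\begin{equation}\label{inJ1}
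[D]\in J_1(\C).
\end{equation}

\smallskip
\emph{Step 3: a cycle that annihilates $J_1$.} Write $X(\C)=\Gamma\backslash\mathbb H^*$, where $\Gamma$ is the preimage of $H$ in $\SL_2(\Z)$. We identify $\Z^2/p\Z^2$ with $\F_{p^2}$, compatibly with $\det$, and write $C\subseteq(\Z/M\Z)^2$ for the subgroup fixed by $H$. The cusp attached to a primitive column vector $u$ then has $k=\kappa(u)$ and $a=\Nm(u)$. (The opposite orientation convention replaces $a$ by $-a$, which does not matter below.)

For $b\in\F_{p^2}^\times/\F_p^\times$ with $\kappa(b)=\omega$, consider the set of ordered pairs of lines
\[
O_b:=\{(v,bv):\kappa(v)=\omega\}\ \cup\ \{(v,b^{-1}v):\kappa(v)=\bar\omega\}.
\]
It is stable under $H_p$. It is also \emph{symmetric}, that is, stable under exchanging the two lines. There are $(p+1)/3\ge2$ choices of $b$. Fix two of them, $b\neq b'$, and let $w_p$ be the indicator function of $O_b$ minus that of $O_{b'}$.

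Fix a factorization $M=M_1M_2$, to be chosen later. For $g\in\SL_2(\Z)$ with columns $v,v'$, put $w(g)=w_p(v,v')$ if $v\in C$ modulo $M_1$ and $v'\in C$ modulo $M_2$, and put $w(g)=0$ otherwise. The geodesic $g\{\infty,0\}$ runs from the cusp $v$ to the cusp $v'$. Define
\[
\mathbf e:=\sum_{g\in\Gamma\backslash\SL_2(\Z)}w(g)\cdot g\{\infty,0\}.
\]
The conditions modulo $M$ single out one coset of $\Gamma_0(M)$, so only the classes of $g$ modulo $p$ vary in this sum.

The geodesics in $\mathbf e$ start at cusps with $d=M_1$. Those starting at a given cusp $v$ are the paths from $v$ to $v'=v_0'+xv$, where $\det(v,v_0')=1$ and $x$ is taken modulo the width $pM_2$. The condition modulo $M_2$ determines $x$ modulo $M_2$, and $x$ modulo $p$ determines the line of $v'$. So no geodesic starts at $v$ if $\kappa(v)=1$. If $\kappa(v)\ne1$, exactly two start there, one of weight $1$ and one of weight $-1$. As $w_p$ is symmetric, the same holds for endpoints, with $M_1$ and $M_2$ exchanged. Hence $\mathbf e\in H_1(X(\C),\Z)$.

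The weight $w$ extends to a function on $H\backslash\GL_2(\Z/N\Z)$ that depends only on the lines spanned by the two columns. It is therefore invariant under right multiplication by diagonal matrices. Consequently, if $\Phi$ is the adelic lift of a form in $\pi^H$, then the period of this form along $\mathbf e$ is a linear combination of integrals
\[
\int_{\Q^\times\backslash\mathbb A^\times}\Phi(\diag(y,1)h)\,d^\times y,\qquad h\in\GL_2(\hat\Z).
\]
Each is the value at $s=\frac12$ of $L(s,\pi)$ times an entire function \cite[\S11]{jl}. So the period vanishes if $L(\frac12,\pi)=0$. Under the identification $J(\C)=\Hom(H_1(X(\C),\Z),\R/\Z)$, it follows that every point of $J_1(\C)$ vanishes on $\mathbf e$.

\smallskip
\emph{Step 4: the value of $[D]$ on $\mathbf e$.} Write $D(u)$ and $W(u)$ for the multiplicity in $D$ and the width of the cusp $u=(u_1,u_2)^{\mathsf T}$. Consider Hecke's Eisenstein series
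\[
\mathcal E(\tau):=\sum_{\pm u\text{ primitive}}\frac{D(u)}{W(u)}\,(u_2\tau-u_1)^{-2}\,|u_2\tau-u_1|^{-\epsilon}\ \Big|_{\epsilon=0},
\]
defined by analytic continuation in $\epsilon$. As $\deg D=0$, it is holomorphic, with constant term $D(u)/W(u)$ at $u$. The differential $2\pi i\,\mathcal E\,d\tau$ has residue divisor $D$. Its periods are purely imaginary, because it is $\partial$ of a real combination of real-analytic Eisenstein series of weight $0$. By the reciprocity law for differentials of the third kind, $[D]\in J(\C)$ is, up to sign, the character $\gamma\mapsto\int_\gamma\mathcal E\,d\tau\bmod\Z$.

To evaluate it on $\mathbf e$, truncate the geodesics high in the cusps and join them by horocyclic segments. The resulting period is real, so we may take real parts throughout and let the height of the truncation tend to infinity.

We claim that the geodesics contribute zero. Their contribution is the integral along the imaginary axis of the real part of $\sum_g w(g)(\mathcal E|_2g)\,d\tau$. We have
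\[
\sum_g w(g)\,(\mathcal E|_2g)(\tau)=\frac1p\sum_{\pm(s,t)\text{ primitive}}F_p(s,t)F_M(s,t)\,(t\tau-s)^{-2}\,|t\tau-s|^{-\epsilon}\ \Big|_{\epsilon=0}.
\]
Here $F_M(s,t)$ is the product of $-1/q$ over the primes $q\mid M_1$ not dividing $t$ and the primes $q\mid M_2$ not dividing $s$, and
\[
F_p(s,t)=\sum_{(v,v')}w_p(v,v')\,D_p(sv+tv').
\]
The last sum is over $(H_p\cap\SL_2)\backslash\SL_2(\F_p)$, and $D_p(u)$ is the multiplicity of $[\kappa(u),\Nm(u),M]$ in $D$ (with $D_p(0)=0$).

The substitutions $(v,v')\mapsto(\nu v,\nu^{-1}v')$ for $\nu\in\F_p^\times$, and $(v,v')\mapsto(v',-v)$, preserve $w_p$. Hence
\[
F_p(s,t)=F_p(\nu s,\nu^{-1}t)=F_p(-t,s).
\]
This implies $F_p(s,-t)=F_p(s,t)$: take $\nu=-t/s$ if $p\nmid st$, and $\nu=\pm1$ otherwise. So the coefficients $F_pF_M$ are real and even in $t$, and the series is real on the imaginary axis. As $d\tau$ is purely imaginary there, the claim follows.

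In the limit, a horocyclic segment from $x'$ to $x$ at the cusp $v$ contributes $D(v)(x-x')/W(v)$. Let $v$ be a cusp with $d=M_1$. Choose $v_0'$ so that $\Tr(v_0'\bar v)=0$ in $\F_p$ and $v_0'\in C$ modulo $M_2$. Then the geodesic from $v$ to $v'=v_0'+xv$ satisfies
\[
x\equiv0\pmod{M_2},\qquad x\equiv\frac{\beta(v'/v)}{\Nm(v)}\pmod p,\qquad\text{where }\ \beta(z):=\frac{\Tr z}{2\det(1,z)}.
\]
The function $\beta$ is injective on the non-trivial classes in $\F_{p^2}^\times/\F_p^\times$, and $\beta(z^{-1})=-\beta(z)$.

The cusps $[\omega,a,M_1]$ and $[\bar\omega,a,M_1]$ have multiplicities $\mu(M_2)$ and $-\mu(M_2)$ in $D$. The geodesics leaving the first have $v'/v=b,b'$, and those leaving the second have $v'/v=b^{-1},b'^{-1}$. Modulo $\Z$, these two cusps therefore contribute $n/p$, where
\[
n\equiv\frac{2(\beta(b)-\beta(b'))}{a}\cdot\frac{\mu(M_2)}{M_2}\pmod p .
\]
Reversing the geodesics, we see that the endpoints contribute the negative of the same expression with $M_1$ in place of $M_2$. By \eqref{inJ1} and Step 3, the total is an integer. Hence
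\[
\frac{\mu(M_2)}{M_2}\equiv\frac{\mu(M_1)}{M_1}\pmod p
\]
for every factorization $M=M_1M_2$. Taking $M_2=1$ gives $\mu(M)M\equiv1$. Taking $M_2=q_0$ then gives $q_0^2\equiv1\pmod p$, contrary to the choice of $q_0$.
\end{proof}

We next apply the product formula. Let $\Lambda$ be the period lattice of a Weierstrass model of $E$ over $\Q$. It is stable under complex conjugation, so we may write $\Lambda=z(\Z+\Z\tau)$ with $z$ real or purely imaginary, and with either $\tau=iy$ and $y\ge1$, or $\tau=\frac12+iy$ and $y\ge\frac12$.

Identify $E[N]$ with $(\Z+\Z\tau)/N$. We extend $\chi_p$, $\chi$ and $f$ to vectors $v\in\Z+\Z\tau$, with the value $0$ if $v$ does not have full order. The subgroup generated by the vector $1$ is stable under $c$, and $c$ exchanges the eigenlines of a split Cartan subgroup because $K$ is imaginary. Thus $\chi(1)$ is real and non-zero, so
\begin{equation}\label{realcusp}
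f(k)=2\qquad\text{for all }k\in\Z\text{ prime to }N .
\end{equation}
Define
\[
\Theta(t):=\sum_{v\in\Z+\Z\tau}f(v)e^{-\pi t|v|^2/y}.
\]
The Fourier transform of $\chi_p$ with respect to an alternating form is $p\chi_p$, since $\chi_p$ is a function of lines with sum zero. Poisson summation therefore gives $\Theta(t)=(Nt)^{-1}\Theta(1/(N^2t))$. Hence
\begin{equation}\label{defS}
S:=\pi\int_0^\infty\Theta(t)\,dt=\pi\int_{1/N}^\infty\Theta(t)\left(1+\frac1{Nt}\right)dt .
\end{equation}
By the Mellin transform, $S$ is the value at $s=1$ of the continuation of $\sum_vf(v)(y/|v|^2)^s$.

\begin{lemma}\label{identity}
One has
\[
S=-\frac\pi6\prod_{p\mid N}\left(1-\frac1{p^2}\right)\sum_{\ell\text{ multiplicative}}f(C_\ell)\log|j|_\ell .
\]
\end{lemma}

\begin{proof}
For a cyclic subgroup $C\subseteq E[N]$ of order $N$, let $\Lambda_C\supseteq\Lambda$ be the corresponding lattice. Then $\Delta(\Lambda_C)$ is the discriminant of $E/C$ with respect to the differential that pulls back to the given one on $E$. As $f$ is $G_\Q$-invariant,
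\[
U:=\prod_C\Delta(\Lambda_C)^{f(C)}\in\Q^\times .
\]

At a place of potentially good reduction, the valuation of $\Delta(\Lambda_C)$ depends only on the part of $C$ at the residue characteristic. Since $N$ has at least two prime factors, we may sum over the lines at another prime of $N$. This shows that $U$ is a unit at such a place.

At a multiplicative prime $\ell$, the Tate parameter of $E/C$ has valuation $-v_\ell(j)\prod_{p\mid N}p^{\pm1}$, with exponent $+1$ exactly when $C[p]=\mu_p$. Summing over $C$ gives
\[
v_\ell(U)=-v_\ell(j)f(C_\ell)\prod_{p\mid N}\left(p-\frac1p\right).
\]

For a lattice $L$ of covolume $V$, put $\|\Delta\|(L)=(2\pi)^{-12}V^6|\Delta(L)|$. Kronecker's limit formula \cite[Chapter 1]{siegel} states that
\[
\sum_{0\neq v\in L}\left(\frac V{|v|^2}\right)^s=\frac\pi{s-1}+\text{const}-\frac\pi6\log\|\Delta\|(L)+O(s-1).
\]
Apply this to each $\Lambda_C$, multiply by $f(C)$, and sum. For $v\in\Lambda$, the sum of $f(C)$ over those $C$ with $v/N\in\Lambda_C$ is $f(v/z)$. The lattices $\Lambda_C$ all have the same covolume, and $\sum_Cf(C)=0$. We obtain $NS=-\frac\pi6\log|U|$. The lemma now follows from $\log|U|=\sum_\ell v_\ell(U)\log\ell$.
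\end{proof}

\begin{lemma}\label{estimate}
One has $S\ge5.69\,y-\pi\log N-15$. If $y\ge2$, then $S\ge5.69\,y-\pi\log N$.
\end{lemma}

\begin{proof}
We use the second integral in \eqref{defS}. By \eqref{realcusp}, the vectors $v\in\Z$ contribute non-negative amounts. The vectors $\pm1,\pm2,\pm3,\pm4$ have full order, and together contribute at least
\[
4\sum_{k=1}^4\frac y{k^2}\,e^{-\pi k^2/(Ny)}\ \ge\ 4y\sum_{k=1}^4\frac1{k^2}-\frac{16\pi}N\ \ge\ 5.69\,y-1.44 .
\]
For the other vectors we use $f\ge-1$. Put $\vartheta(u)=\sum_{n\in\Z}e^{-\pi n^2u}$. Comparing the sum over each coset of $\Z$ with an integral gives
\[
\sum_{v\notin\Z}e^{-\pi t|v|^2/y}\le\left(\vartheta(ty)-1\right)\left(1+\sqrt{y/t}\right).
\]
As $1+1/(Nt)\le2$, the term $1$ in the last factor accounts for at most $2\sum_{n\ne0}1/(n^2y)\le6.58/y$. With $\delta=y/N$, the term $\sqrt{y/t}$ accounts for
\[
\pi\int_\delta^\infty(\vartheta(u)-1)\,u^{-1/2}\left(1+\frac\delta u\right)du .
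\]
For $u\ge1$ we have $\vartheta(u)-1\le2.01e^{-\pi u}$. For $u\le1$, the functional equation of $\vartheta$ gives $\vartheta(u)-1\le u^{-1/2}-1+2.01u^{-1/2}e^{-\pi/u}$. The two exponential terms contribute at most $8.04e^{-\pi}/\pi<0.12$ to the integral. The rest of the integral is
\[
\varphi(\delta):=\int_\delta^1\left(u^{-1}-u^{-1/2}\right)\left(1+\frac\delta u\right)du=\log\frac1\delta-1+\delta
\]
if $\delta\le1$, and we put $\varphi(\delta)=0$ otherwise. Altogether,
\[
S\ge5.69\,y-1.44-\frac{6.58}y-\pi\left(\varphi(y/N)+0.12\right).
\]
The function $\varphi$ is non-increasing and $N\ge35$. So $\varphi(y/N)\le\log N-0.29$ for $y\ge\frac12$, and $\varphi(y/N)\le\log N-1.63$ for $y\ge2$. Both inequalities follow.
\end{proof}

\noindent\emph{Proof of Proposition \ref{cubic}.}
Let $h$ be the sum of $\log|j|_\ell$ over the multiplicative primes with $f(C_\ell)=2$. We have $\prod_{p\ge5}(1-p^{-2})>0.91$, so Lemmas \ref{cusps}, \ref{identity} and \ref{estimate} give
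\[
0.95\,h+5.69\,y\le\pi\log N+15 .
\]
If $h\neq0$, then $h\ge N\log11$ by \eqref{denominator}, which is impossible for $N\ge35$. So $f(C_\ell)=0$ for every multiplicative prime $\ell$, and
\begin{equation}\label{Szero}
S=0,\qquad y\le0.56\log N+2.7 .
\end{equation}

We claim that there are no multiplicative primes. Otherwise $7\in I$, and $\mu_7$ is an eigenline of $\cC$ at every multiplicative prime. For a line $C\subseteq E[7]$, put $f_7(C)=3$ if $C$ is an eigenline and $f_7(C)=-1$ if not. Then $U_7:=\prod_C\Delta(\Lambda_C)^{f_7(C)}$ lies in $\Q^\times$.

As in Lemma \ref{identity}, $v_\ell(U_7)=-\frac{144}7v_\ell(j)$ at multiplicative primes, and $U_7$ is a unit at all other primes except $7$. At $7$ the curve is potentially ordinary. The valuation of $\Delta(\Lambda_C)$ is the same for all lines but the canonical subgroup, for which it is larger by $12$. Hence $v_7(U_7)\ge-12$, and \eqref{denominator} gives
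\[
\log|U_7|\ge\tfrac{144}7N\log11-12\log7\ge49N-24 .
\]
On the other hand, suppose that a lattice $L$ corresponds to a point of imaginary part $y_0$ in the standard fundamental domain. The product expansion of $\Delta$ shows that $-2\pi y_0-1\le\log\|\Delta\|(L)\le0$. For $L=\Lambda_C$ we have $y_0\le7\max(y,1)$. By \eqref{Szero},
\[
\log|U_7|=\sum_Cf_7(C)\log\|\Delta\|(\Lambda_C)\le6\left(14\pi\max(y,1)+1\right)\le148\log N+720 .
\]
The two bounds are incompatible for $N\ge35$, which proves the claim.

Thus $j$ is a non-zero integer, and $|j|\ge N^4$ by \eqref{numerator}. In particular $j\notin[0,1728]$, so $\tau$ lies in the fundamental domain, where $|j|\le e^{2\pi y}+2079$ \cite[Lemma 1]{bmz}. It follows that $2\pi y\ge4\log N-0.01$, and so $y>2$. The second inequality of Lemma \ref{estimate} now gives
\[
S\ge3.62\log N-0.01-\pi\log N>0 ,
\]
which contradicts \eqref{Szero}. This proves Proposition \ref{cubic}, and with it Theorem \ref{noncm}. \hfill$\Box$

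\medskip
It remains to treat curves with complex multiplication.

\medskip
\noindent\emph{Proof of Theorem \ref{classification}.}
By Theorem \ref{noncm}, we may assume that $E$ has complex multiplication by an order $\cO$ in an imaginary quadratic field $K$. For $\ell\ge5$ the ring $\cO_\ell=\cO\otimes\Z_\ell$ is a maximal order. The group $G_K$ acts on $T_\ell(E)$ through a character $\phi_\ell\colon G_K\to\cO_\ell^\times$, and
\[
G(\ell^\infty)'=\left\{\phi_\ell(\sigma)/\ol{\phi_\ell(\sigma)}:\sigma\in G_K\right\}
\]
lies in the group $\cO_\ell^1$ of elements of norm $1$. It is a pro-$\ell$ group if $\ell$ ramifies in $K$. Evaluating a relation $(\psi_\ell)$ on the commutators $[\sigma,c]$ gives
\begin{equation}\label{cmrelation}
\sum_\ell\psi_\ell\left(\phi_\ell(\sigma)/\ol{\phi_\ell(\sigma)}\right)=0\qquad(\sigma\in G_K).
\end{equation}
We claim that relations exist only if $j(E)=0$, and that each non-zero $\psi_\ell$ is then the restriction of a cubic character of $\cO_\ell^1$. We may assume that the order of the relation is a power of a prime $r$.

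Suppose that $r=2$. Passing to a multiple, we may assume that the relation has order $2$. The primes $\ell$ in its support are unramified in $K$. The quadratic character of $\cO_\ell^1$ takes $\phi_\ell(\sigma)/\ol{\phi_\ell(\sigma)}$ to $\lambda_\ell(\sigma)$, and $\lambda_\ell$ is non-trivial on $G_K$. So $\psi_\ell$ is the restriction of this character. By \eqref{cmrelation}, $K=\Q\big(\sqrt{\prod\ell^*}\big)$, with the product taken over the support. This is impossible, as these primes are unramified in $K$.

Suppose that $r$ is odd, and let $\ell\ne r$ lie in the support. Then $\ell$ is unramified in $K$. Let $u\in\cO_\ell^\times$ act through the Artin map. By the theory of complex multiplication \cite{serretate}, there is $\varepsilon(u)\in\cO^\times$ such that $\phi_q(u)=\varepsilon(u)$ for $q\ne\ell$ and $\phi_\ell(u)=\varepsilon(u)u^{-1}$. Put $n=3$ if $j(E)=0$ and $n=2$ otherwise, so that $\varepsilon(u)^{2n}=1$. Applying \eqref{cmrelation} to $u^n$ gives $\psi_\ell((\bar u/u)^n)=0$. Every element of $\cO_\ell^1$ has the form $\bar u/u$, so $\psi_\ell$ kills $(\cO_\ell^1)^n$. Hence $n=r=3$, and $\psi_\ell$ is a cubic character of $\cO_\ell^1$. This proves the claim.

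Now let $E$ be the curve $y^2=x^3+d$, so that $K=\Q(\omega)$. Consider the character
\[
\theta_\ell(\sigma):=\left(\frac{\phi_\ell(\sigma)}\ell\right)_3\qquad(\sigma\in G_K),
\]
defined by the cubic residue symbol. By the claim, each term of \eqref{cmrelation} corresponds to a power of $\theta_\ell$. Let $\varpi\equiv1\pmod3$ be a prime of $\Z[\omega]$ that is prime to $6d\ell$. By \cite[Example II.10.6]{silverman},
\[
\phi_\ell(\mathrm{Frob}_\varpi)=\ol{\left(\frac{4d}\varpi\right)}_6\,\varpi=\pm\left(\frac{4d}\varpi\right)_3\varpi .
\]
Cubic reciprocity and the formula $(\omega/\ell)_3=\omega^{(\ell^2-1)/3}$ then give
\[
\theta_\ell(\mathrm{Frob}_\varpi)=\left(\frac{\ell\,(4d)^{(\ell^2-1)/3}}\varpi\right)_3 .
\]
So $\theta_\ell$ is the Kummer character of $\ell(4d)^{(\ell^2-1)/3}$. As $K\subseteq\Q(E[\ell])$, it follows that $K(\sqrt[3]x)\subseteq\Q(E[m])$ for every non-trivial $x\in W_d(m)$. This field has Galois group $S_3$ over $\Q$, which proves one implication of the theorem.

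Conversely, suppose that $E$ has complex multiplication and that $\Q(E[m_1])\cap\Q(E[m_2])$ is non-abelian. The groups $G(\ell^\infty)'$ are abelian, so some non-trivial character of $\Gab$ factors through both $\rho_{E,m_1}$ and $\rho_{E,m_2}$. Extend it to a character of $\prod_{\ell\mid m_i}G(\ell^\infty)'$ for $i=1,2$, and subtract. This gives a relation, supported on the primes dividing $m_1m_2$, whose part at $m_1$ is non-trivial on $\Gab$. By the claim, $j(E)=0$. By \eqref{cmrelation} and Kummer theory, there are $x_1\in W_d(m_1)$ and $x_2\in W_d(m_2)$ with $x_1\ne1$ such that $x_1x_2$ is a cube in $K$, and hence in $\Q$. Thus $W_d(m_1)\cap W_d(m_2)\ne\{1\}$, and the proof of Theorem \ref{classification} is complete. \hfill$\Box$

\end{document}
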